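\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newcommand{\N}{\mathbb{N}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\CD}{\mathcal{D}}\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}
\allowdisplaybreaks

\title{Orbifold and partially deconfined phases of the $\mathcal N=4$ superconformal index at large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the $U(N)$ superconformal index near every root of unity of order divisible by $3$, in a sector independent of $N$ and with a relative error exponentially small in $N$. This proves the existence of the infinitely many large $N$ phases predicted by Cabo-Bizet and Murthy. We also establish two-center phases, show that they depend on the parity of $N$, and prove that the zeros of the index accumulate at every point of the unit circle.
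\end{abstract}
\maketitle

\section{Introduction and statement of results}

For $N\in\N$ and $|x|<1$, the {\it superconformal index} of $\mathcal N=4$ Yang--Mills theory with gauge group $U(N)$ is (see \cite{KMMR} and \cite[equations (1.5) and (2.3)]{Mu})
\[
I_N(x):=\int_{U(N)}\exp\left(\sum_{\ell\ge1}\frac1\ell\left(1-\frac{(1-x^{2\ell})^3}{(1-x^{3\ell})^2}\right)\left|\operatorname{tr}X^\ell\right|^2\right)dX,
\]
where $dX$ is the Haar probability measure. Set $e(z):=e^{2\pi iz}$ and $(a;q)_\infty:=\prod_{j\ge0}(1-aq^j)$. As $N\to\infty$, the Taylor coefficients of $I_N$ stabilize to those of $(x^3;x^3)_\infty^2(x^2;x^2)_\infty^{-3}$ \cite[Section 4]{Mu}. Nevertheless, $\log I_N(x)$ is expected to have size $N^2$ in parts of the disc. Cabo-Bizet--Cassani--Martelli--Murthy \cite{CCMM}, Choi--Kim--Kim--Nahmgoong \cite{CKKN}, and Benini--Milan \cite{BM1} related this growth near $e(\pm\frac13)$ to black holes in $\mathrm{AdS}_5$.

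Much more has been predicted. Let $k\in\N$ and $h\in\Z$ with $\gcd(h,3k)=1$, and write
\[
x=e\left(\tfrac\tau3\right),\qquad \tau=\frac{h+T}{k}.
\]
Cabo-Bizet and Murthy \cite{CM} attached to each such fraction a complex saddle point of weight
\begin{equation}\label{pred}
\exp\left(-\frac{\pi iN^2(2T\pm1)^3}{27kT^2}\right)\qquad(h\equiv\mp1\ (\mathrm{mod}\ 3)),
\end{equation}
up to an undetermined constant phase. They proposed that these saddles give infinitely many phases, that is, open sets on which they govern $I_N$ as $N\to\infty$ with $T$ fixed. Aharony--Benini--Mamroud--Milan \cite{ABMM} identified the saddles with orbifolds of black holes. They obtained \eqref{pred}, with lower order corrections, from the solutions of Hong--Liu \cite{HL} in the Bethe ansatz formula \cite{CKW,BM2}. This does not show that these terms dominate, since there are further solutions, including continuous families (see \cite[Section 1.1]{ABMM}).

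For fixed $N$ and $T\to0$, the index was studied by Gonz\'alez Lezcano--Hong--Liu--Pando Zayas \cite{GHLP} for $k=1$ and by Ardehali--Murthy \cite{AM} for all $k$. The expression \eqref{pred} grows on only one side of the imaginary $T$-axis. On the other side, Ardehali--Hong--Liu \cite{AHL} and Ardehali--Murthy \cite[Section 2.3]{AM} found {\it partially deconfined} saddles, in which the eigenvalues of $X$ form two groups. The error terms in these expansions are not uniform in $N$, so they give no information on the limit $N\to\infty$ at a fixed point.

In this paper, we prove that both kinds of phases occur. To state the results, fix $0<\eta<\frac\pi4$ and consider the sector
\begin{equation}\label{sector}
\tfrac\pi2+\eta\le\arg(T)\le\pi-\eta,\qquad 0<|T|\le T_0.
\end{equation}
Choose $h'$ with $hh'\equiv-1\pmod{3k}$ and put
\[
\tau_1:=\frac1k\left(h'-\frac1T\right),\qquad x_1:=e\left(\tfrac{\tau_1}3\right),\qquad \mathcal E:=\frac{(x_1^3;x_1^3)_\infty^2}{(x_1;x_1)_\infty^6}.
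\]
With $s(h,k)$ the Dedekind sum and $y\in\R$, define the real numbers
\begin{align*}
\sigma(y)&:=\frac1{4k}\sum_{m=1}^{k-1}\frac{\sin\left(\frac{\pi m}k(2\lfloor y\rfloor+1)\right)}{\sin\left(\frac{\pi m}k\right)\sin^2\left(\frac{\pi mh}k\right)},\\
\mathfrak s_1&:=\frac{(k-1)(k-5)}{12k}-2s(h,k)-3\sigma\left(-\tfrac h3\right),\qquad
\mathfrak s_2:=\tfrac12\left(\mathfrak s_1-3\sigma\left(\tfrac k2-\tfrac h3\right)+\sigma\left(\tfrac k2-h\right)\right).
\end{align*}
Finally, for $\nu\in\{1,2\}$, let
\[
F_\nu:=-\frac{\pi i(1+2\nu T)^3}{27\nu^3kT^2}+\pi i\mathfrak s_\nu.
\]
In the next two theorems, $T_0$, $c$, and the implied constants depend only on $h$, $k$, and $\eta$.

\begin{theorem}\label{T1}
Suppose that $h\equiv2\pmod3$. There exist $T_0,c>0$ such that, for all $N\in\N$ and all $T$ satisfying \eqref{sector},
\[
I_N(x)=-e^{-\frac{\pi ik}{12}}\frac NT\,\mathcal E\,e^{N^2F_1}\left(1+O\left(e^{-\frac{cN}{|T|}}\right)\right).
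\]
\end{theorem}

In particular, $N^{-2}\log|I_N(x)|\to\Re(F_1)$ at every point of the sector. The case $k=1$ is the black hole itself, and the cases $k\ge2$ are the orbifold phases. For the two-center saddles the answer depends on the parity of $N$.

\begin{theorem}\label{T2}
Suppose that $h\equiv1\pmod3$ and that $k$ is odd. There exist $T_0,c>0$ such that the following hold for all $T$ satisfying \eqref{sector}.
\begin{enumerate}
\item If $N$ is even, then
\[
I_N(x)=-\frac{1+i^k}{8}e^{-\frac{\pi ik}{6}}\frac NT\,\mathcal E\,e^{N^2F_2}\left(1+O\left(e^{-\frac{cN}{|T|}}\right)\right).
\]
\item If $N$ is odd, then $I_N(x)=O\left(\exp\left(N^2\Re(F_2)-cN|T|^{-2}\right)\right)$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Complex conjugation replaces $(h,T)$ by $(-h,-\overline T)$. Thus, at every root of unity of order $3k$, Theorem \ref{T1} applies on one side of the radius. If $k$ is odd, then Theorem \ref{T2} applies on the other.
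\item Splitting an odd number of eigenvalues as evenly as possible costs only $e^{-O(|T|^{-2})}$ at the saddle. The much smaller factor in Theorem \ref{T2} {\rm(2)} comes from an exact cancellation.
\item We do not treat the second side for even $k$ or roots of unity of order prime to $3$, and we do not locate the boundaries between the phases.
\end{enumerate}
\end{remark}

Theorem \ref{T1} forces phase transitions, in the sense of Lee and Yang, near every boundary point.

\begin{theorem}\label{T3}
Let $\mathcal U\subset\C$ be an open set which meets the unit circle. Then there exist $c>0$ and a compact subset of $\{x\in\mathcal U:|x|<1\}$ containing at least $cN^2$ zeros of $I_N$, counted with multiplicity, for all sufficiently large $N$.
\end{theorem}

The difficulty is that the eigenvalue integral oscillates, and taking absolute values loses a factor $e^{O(N^2)}$. This is harmless if $T\to0$ first. For fixed $T$, however, moving one eigenvalue away from the others gains only $e^{-O(N)}$. Likewise, the exponentially small corrections to the interaction cannot be dropped, because there are $N^2$ of them. We therefore construct a contour on which only $e^{O(N)}$ is lost. It is defined by the logarithms of the Bethe operators of \cite{CKW,BM2}. In these coordinates the main term is a deformation of the Chern--Simons integrals of \cite{GHLP,AM} and equals a finite Gauss sum. The Bethe ansatz formula itself is not used.

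Section \ref{S2} collects formulas and bounds for the integrand. In Section \ref{S3}, we sort the configurations of eigenvalues by their number $M$ of outliers. The term $M=0$ is evaluated in Section \ref{S4}, and the others are bounded in Section \ref{S5}. The three theorems are deduced in Section \ref{S6}.

\section{Preliminaries}\label{S2}

Let $\nu:=1$ in the setting of Theorem \ref{T1} and $\nu:=2$ in that of Theorem \ref{T2}, and put $F:=F_\nu$, $q:=e(\tau)$, and $q_1:=e(\tau_1)$. We assume \eqref{sector} throughout, with $T_0$ chosen after all other parameters. The letters $c,C$ denote positive constants independent of $N$ and $T$, and $o(1)$ refers to $T\to0$, uniformly in everything else. We write $\epsilon$ for $e^{-c/|T|}$. As $c$ may change from line to line, $\epsilon$ absorbs powers of $|T|$.

Define
\[
\theta(z):=(z;q)_\infty\left(\tfrac qz;q\right)_\infty,\qquad\Gamma(z):=\prod_{j,\ell\ge0}\frac{1-q^{j+\ell+2}z^{-1}}{1-q^{j+\ell}z}.
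\]
Then $\Gamma(qz)=\theta(z)\Gamma(z)$, $\theta(qz)=\theta(z^{-1})=-z^{-1}\theta(z)$, and $\Gamma(z)\Gamma(z^{-1})\theta(z)\theta(z^{-1})=1$. Taking logarithms gives
\begin{equation}\label{logG}
\Gamma(e(z+\tau))=e^{G(z)},\qquad G(z):=-\sum_{\ell\ne0}\frac{e(\ell z)}{4\ell\sin^2(\pi\ell\tau)}\qquad(|\Im(z)|<\Im(\tau)).
\end{equation}
By Weyl's integration formula,
\begin{equation}\label{Weyl}
I_N(x)=\frac{K^N}{N!}\int_{(\R/\Z)^N}\prod_{i<j}W(u_i-u_j)\,du,
\end{equation}
where, with $z=e(u)$,
\[
K:=(q;q)_\infty^2\Gamma\left(x^2\right)^3,\qquad W(u):=\theta(z)\theta\left(z^{-1}\right)\Gamma\left(x^2z\right)^3\Gamma\left(x^2z^{-1}\right)^3.
\]
The functional equations show that
\begin{equation}\label{E}
E(u):=\frac{W(u+\tau)}{W(u)}=-z\frac{\theta(x^2z)^3}{\theta(x^2z^{-1})^3}
\end{equation}
has periods $1$ and $\tau$. Note that $E(0)=-1$ and $E(\frac12)=1$.

We need an exact transformation law for $\Gamma$. For $k=1$ it is a form of a result of Felder--Varchenko \cite{FV}, and asymptotic versions for general $k$ are in \cite[Appendix A]{AM}. With $B_n$ the Bernoulli polynomials, let
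\[
P(Z):=-\frac{\pi iB_3(Z)}{3T^2}+\frac{\pi iB_1(Z)}6.
\]

\begin{lemma}\label{Lgamma}
Let $n\in\Z$, $Z\in\C$, $z:=\frac{n+Z}k$, and $Y:=e(-\frac1k(h'n+\frac ZT))$. If $|q_1|<|Y|<1$, then
\[
\Gamma(e(z+\tau))=\exp\left(\frac{P(Z)}k-\pi i\sigma(n)-\sum_{j\ne0}\frac{Y^j}{j(1-q_1^j)}\left(\frac ZT+\frac{q_1^j}{T(1-q_1^j)}+\frac k{2\pi ij}\right)\right).
\]
\end{lemma}

\begin{proof}
By analytic continuation we may assume that $0<Z<1$. For $0\le m<k$, the function
\[
w\mapsto\frac{2\pi i\,e\left(\frac{mn+wZ}k\right)}{4kw\left(e\left(\frac{w-m}k\right)-1\right)\sin^2\left(\frac\pi k(mh+wT)\right)}
\]
decays exponentially away from its poles, so its residues sum to zero. We add these relations over $m$. The poles at non-zero integers give $-G(z)$. The pole at $0$ gives $\frac1kP(Z)$ for $m=0$, and $-\pi i\sigma(n)$ in total for $m\ne0$. The remaining poles are double poles at $w=-\frac jT$ with $j\neq0$ and $m\equiv-jh'\pmod k$. There $e(\frac{w-m}k)=q_1^j$ and $e(\frac{mn+wZ}k)=Y^j$, and the residues give the series.
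\end{proof}

Indices $a,b$ are taken modulo $\nu$ and represented by $0\le a,b<\nu$. Set $\kappa_0:=1$ if $\nu=1$ and $(\kappa_0,\kappa_1):=(-1,2)$ if $\nu=2$. Define
\begin{align*}
\Lambda_0&:=-\frac{\pi i(2T+\kappa_0)^3}{27kT^2}+\pi i\left(\frac{5\kappa_0}{12k}-2s(h,k)-3\sigma\left(-\tfrac h3\right)\right),\\
\Lambda_1&:=\frac{\pi i}k\left(-\frac5{108T^2}+\frac1{9T}-\frac1{18}-\frac{8T}{27}\right)+\pi i\left(\sigma\left(\tfrac k2-h\right)-3\sigma\left(\tfrac k2-\tfrac h3\right)\right),
\end{align*}
where $\Lambda_1$ is only used for $\nu=2$. Expanding the cubes, we see that
\begin{equation}\label{FL}
\nu F=\sum_a\Lambda_a+\pi i\left(\frac k{12}-\frac12\right).
\end{equation}

\begin{lemma}\label{Llocal}
There exists $0<r\le\frac1{100k}$ such that the following holds with $R:=\frac r{|T|}$. There are even functions $f_a$ and odd functions $g_a$ which are $1$-periodic, have mean zero, and are holomorphic and $O(\epsilon)$ for $|\Im(v)|\le10R$. For such $v$, for $p\in\Z$, and for $w:=v+\frac pk$, they satisfy
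\begin{equation}\label{local}
W\left(\tfrac a2+\tfrac{ph}k+Tw\right)=(-1)^{\kappa_ap}e^{2\Lambda_a+\pi i\kappa_a\left(kw^2-\frac{p^2}k\right)}(2i\sin(\pi v))^{2-2a}e^{f_a(v)+2\pi ikwg_a(v)}.
\end{equation}
Moreover, $K=\frac iTe^{\Lambda_0+\frac12f_0(0)}$, and the Fourier coefficients $d_a(j)$ of $g_a'$ satisfy
\begin{equation}\label{det}
\det\left(\delta_{a,b}-d_{a-b}(j)\right)_{a,b}=\frac{(1-x_1^j)^3}{1-x_1^{3j}}\qquad(j\in\N).
\end{equation}
\end{lemma}

\begin{proof}
First let $p=0$. Denote by $z_a$ the fractional part of $\frac{ka}2-\frac h3$. Thus $z_0=\frac13$ if $\nu=1$ and $(z_0,z_1)=(\frac23,\frac16)$ if $\nu=2$, so that $\kappa_a=3-6z_a$. We apply Lemma \ref{Lgamma} to $z=\frac a2-\frac\tau3\pm Tv$. Here
\[
Z=z_a-\tfrac T3\pm kTv,\qquad Y=Y_ae(\mp v),\qquad Y_a:=(-1)^{ah'}e(z_a\tau_1).
\]
Apart from the series, the six gamma factors contribute to the exponent
\begin{equation}\label{poly}
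\tfrac6kP\left(z_a-\tfrac T3\right)-6\pi i\sigma\left(\tfrac{ka}2-\tfrac h3\right)+\pi ik(\kappa_a+2T)v^2.
\end{equation}
The series contribute an even periodic function of mean zero and a term $2\pi ikvg_a(v)$, with
\[
d_a(j)=\frac{3\left(Y_a^j-q_1^jY_a^{-j}\right)}{1-q_1^j}\qquad(j\ne0).
\]
Since $|q_1|\le e^{-c/|T|}$, these functions are $O(\epsilon)$ in the stated strip if $r$ is small.

Next we treat the theta factors. For $a=1$ they equal $(\Gamma(e(u))\Gamma(e(-u)))^{-1}$, and we use Lemma \ref{Lgamma} with $Z=\frac12-T\pm kTv$. This adds
\[
-\tfrac2kP\left(\tfrac12-T\right)+2\pi i\sigma\left(\tfrac k2-h\right)-2\pi ikTv^2
\]
to \eqref{poly}. The series only affects $f_1$, since $Y^2=q_1$ at $v=0$. For $a=0$, we use that $\theta(e(u))\theta(e(-u))(q;q)_\infty^{-4}$ is a weak Jacobi form of weight $-2$ and index $1$ \cite{EZ}. At $u=Tv$ the theta factors therefore equal
\[
\left(\frac{T(q;q)^2_\infty}{(q_1;q_1)_\infty^2}\right)^2e^{-2\pi ikTv^2}\,4\sin^2(\pi v)\,(q_1e(v);q_1)^2_\infty(q_1e(-v);q_1)^2_\infty.
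\]
By Dedekind's transformation law \cite[Chapter 5]{An},
\[
\frac{T(q;q)^2_\infty}{(q_1;q_1)_\infty^2}=i\exp\left(-2\pi is(h,k)-\frac{\pi i}{6k}\left(T+\frac1T\right)\right).
\]
Evaluating $P$ now gives \eqref{local} for $p=0$, as well as the formula for $K$.

By \eqref{E}, we have $W(u+T)=E(u)^kW(u)$. Comparing $v+1$ with $v$ and using the values $E(0)$ and $E(\frac12)$, we find that
\[
E\left(\tfrac a2+Tv\right)=(-1)^{\kappa_a}e(\kappa_av+g_a(v)).
\]
The case of general $p$ follows from $W(u+p\tau)=E(u)^pW(u)$.

For $\nu=1$, \eqref{det} is immediate from $Y_0=x_1$. For $\nu=2$, put $t:=Y_1^j$, so that $t^2=x_1^j$. Then $1-d_0(j)\mp d_1(j)=\frac{(1\mp t)^3}{1\mp t^3}$, and we multiply these two expressions.
\end{proof}

Away from these points a crude bound suffices. Let $\beta$ be the $1$-periodic function with
\[
\beta(y):=y^2\quad\left(|y|\le\tfrac13\right),\qquad\beta(y):=\tfrac16-2\left(y-\tfrac12\right)^2\quad\left(\tfrac13\le y\le\tfrac23\right).
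\]
Put $U:=-\beta$ if $\nu=1$ and $U:=\beta-\frac1{12}$ if $\nu=2$, and set $\alpha:=\Re(-\frac{\pi i}{kT^2})\asymp|T|^{-2}$.

\begin{lemma}\label{Lcrude}
For $u\in\R$, we have
\[
\left|e^{-2F}W(u)\right|\le e^{\alpha(U(ku)+o(1))}.
\]
Given $B>0$, there is moreover a monic polynomial $Q$ of degree $O_B(1)$, with roots in $|w|\le B+1$, such that $e^{-2F}Q(w)W(u+Tw)$ is holomorphic and obeys the same bound for $|w|\le B$.
\end{lemma}

\begin{proof}
If $|\Im(z)|\le\frac12\Im(\tau)$, then the terms in \eqref{logG} are $O(|\ell|^{-3}|T|^{-2})$. After multiplication by $T^2$, only those with $k\mid\ell$ survive as $T\to0$. By dominated convergence,
\[
T^2G(z)=-\tfrac{\pi i}{3k}\overline B_3(k\Re(z))+o(1),
\]
where $\overline B_3$ is the periodic Bernoulli function. For $\Im(z)=O(|T|)$, we also have $|\theta(e(z))|\le e^{O(1/|T|)}$. The first claim follows because
\[
\overline B_3\left(-\tfrac h3+y\right)+\overline B_3\left(-\tfrac h3-y\right)=U(y)+\tfrac2{27\nu^3},\qquad\Re(F)=\alpha\left(\tfrac1{27\nu^3}+o(1)\right).
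\]

For $|w|\le B$, we shift the arguments of $\Gamma$ into this range by $O_B(1)$ multiples of $\tau$. This changes $k\Re(z)$ by $O(|T|)$ modulo $1$ and produces $O_B(1)$ factors $\theta^{\pm1}$. In each theta product, all but $O_B(1)$ factors have the form $1-X_j$ with $|X_j|\le|q|^{j/2}$ and $j\in\N$, and together these have modulus at least $e^{-O(1/|T|)}$. Each remaining factor has modulus at least $c|T|$, unless it has a zero $w_0$ with $|w_0|\le B+1$. In that case its modulus is at least $c|T||w-w_0|$. We take these $w_0$ as the roots of $Q$.
\end{proof}

\begin{lemma}\label{Lenergy}
We have $\sum_aU(y+\frac a2)<0$ for $y\notin\frac1\nu\Z$. For every probability measure $\mathfrak m$ on $\R/\Z$,
\[
U[\mathfrak m]:=\iint U(y-y')\,d\mathfrak m(y)\,d\mathfrak m(y')\le0,
\]
with equality only for translates of the uniform measure on $\frac1\nu\Z/\Z$.
\end{lemma}

\begin{proof}
This is clear for $\nu=1$. We have $\sin^2(\pi y)\ge\frac{27}4y^2$ for $|y|\le\frac13$, and $\sin^2(\pi y)\ge1-\pi^2(y-\frac12)^2$ for all $y$. For $\nu=2$, it follows that $U(y)\le-\frac1{12}\cos(2\pi y)$, with equality only on $\frac12\Z$. This implies both claims, since $\iint\cos(2\pi(y-y'))\,d\mathfrak m\,d\mathfrak m=|\int e(y)\,d\mathfrak m|^2$.
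\end{proof}

\section{Splitting the integral}\label{S3}

Set $\CW(u):=e^{N\Lambda_0-N^2F}\prod_{i<j}W(u_i-u_j)$ and $K_1:=\frac iTe^{\frac12f_0(0)}$. Then \eqref{Weyl} reads
\begin{equation}\label{norm}
e^{-N^2F}I_N(x)=\frac{K_1^N}{N!}\int\CW(u)\,du.
\end{equation}
The points $\frac a2+\frac{ph}k$ with $0\le a<\nu$ and $0\le p<k$ make up $\frac1{\nu k}\Z/\Z$. We call them {\it sites}. A point within distance $r$ of such a site lies in {\it cluster} $a$, and all other points are {\it outliers}. Let $0<\delta\le\frac r{10}$ be a constant, to be fixed in Section \ref{S5}. We call $u\in(\R/\Z)^N$ {\it admissible} if every cluster contains at least $\frac{(1-\delta)N}\nu$ of its coordinates.

Since $\CW$ is invariant under translations, we first fix the position of the clusters, using the device of Faddeev and Popov \cite{FP}. Choose a smooth $\frac1{\nu k}$-periodic function $\psi:\R\to[-1,1]$ with $\psi(y)=y$ for $|y|\le3r$. Put
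\[
\phi(y):=\exp\left(\frac{\pi iky^2}{\nu T^2}\right),\qquad\gamma:=\int_\R\phi(y)\,dy=-Te^{\frac{\pi i}4}\sqrt{\frac\nu k}.
\]
Let $\CJ_M$ be the integral of $\left(\sum_i\psi'(u_i)\right)\phi\left(\sum_i\psi(u_i)\right)\CW(u)$ over the admissible $u$ with exactly $M$ outliers.

\begin{lemma}\label{Lsplit}
We have
\[
\int\CW(u)\,du=\frac1{\nu k\gamma}\sum_{0\le M\le\delta N}\CJ_M+O\left(e^{-cN^2|T|^{-2}}\right).
\]
\end{lemma}

\begin{proof}
Let $S(y):=\sum_i\psi(u_i-y)$ and $J(u):=-\frac1\gamma\int S'(y)\phi(S(y))\,dy$, where the integral runs over those $y\in\R/\frac1{\nu k}\Z$ for which $(u_i-y)_i$ is admissible. By translation invariance, the main term equals $\int J\CW\,du$. Let $\mathfrak m$ be the empirical measure of the $ku_i$. Lemma \ref{Lcrude} and $2\Re(\Lambda_0-F)=\alpha(U(0)+o(1))$ give
\[
|\CW(u)|\le\exp\left(\tfrac12\alpha N^2(U[\mathfrak m]+o(1))\right).
\]

By Lemma \ref{Lenergy} and weak compactness, there exists $c_0>0$ with the following property. If $U[\mathfrak m]>-c_0$, then there is $y_0$ such that, for each $a$, at least $\frac{(1-\delta)N}\nu$ of the $u_i-y_0$ are within $\frac r{10}$ of a site of cluster $a$. The $u$ with $U[\mathfrak m]\le-c_0$ are negligible, since $J=O(\frac N{|T|})$.

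For the other $u$, the range of $y$ contains $|y-y_0|\le\frac r2$ and is contained in $|y-y_0|\le2r$. If $\frac r2\le\pm(y-y_0)\le2r$, then
\[
\mp S(y)\ge\tfrac25(1-\delta)rN-\delta N\ge\tfrac14rN.
\]
Substituting $S$ for $y$ on $|y-y_0|\le\frac r2$ hence gives $J(u)=1+O(e^{-cN^2|T|^{-2}})$. As $U[\mathfrak m]\le0$, the claim follows.
\end{proof}

We next rewrite the integrand. Fix the set $\mathcal I$ of the $m=N-M$ indices which are not outliers, along with their sites. For $i\in\mathcal I$, write
\[
u_i=\tfrac{a_i}2+\tfrac{p_ih}k+Tw_i,\qquad v_i:=w_i-\tfrac{p_i}k.
\]
Then $w_i$ runs over a segment $\CL=\{(1+i\lambda)t:|t|\le R'\}$ with $\lambda>0$, $\lambda\asymp1$, and $|1+i\lambda|R'=R$. We orient $\CL$ by increasing $t$, so that $du_i$ becomes $-T\,dw_i$. Let $n_a$ be the size of cluster $a$, and define
\[
L_i:=\sum_b\kappa_{a_i-b}n_b\in\left[\tfrac N4,N\right],\qquad\kappa[X]:=\sum_{a,b}\kappa_{a-b}X_aX_b.
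\]
We abbreviate $\kappa_{ij}:=\kappa_{a_i-a_j}$, and similarly for $f$ and $g$. If $S_a$ is the sum of the $w_i$ in cluster $a$, then
\[
\sum_{i<j}\kappa_{ij}(w_i-w_j)^2+\frac1\nu\Big(\sum_iw_i\Big)^2=\sum_iL_iw_i^2+\begin{cases}0&\text{if }\nu=1,\\ \frac32(S_0-S_1)^2&\text{if }\nu=2.\end{cases}
\]
For $\nu=1$, let $\mathfrak n$ be the unit mass at $\mu=0$. For $\nu=2$, let $\mathfrak n$ be the complex measure on the line $T\R$ which is proportional to $e^{-\frac23\pi ik\mu^2}d\mu$ and has total mass $1$. Its density is $O(e^{-c|\mu|^2})$, and $\int e(k\mu y)\,d\mathfrak n(\mu)=e^{\frac32\pi iky^2}$. Set
\begin{gather*}
\mu_i:=\frac{(-1)^{a_i}\mu}{L_i},\qquad H_i:=\frac1{L_i}\sum_{j}g_{ij}(v_i-v_j),\qquad V(v):=\prod_{\substack{i<j\\a_i=a_j}}2i\sin(\pi(v_i-v_j)),\\
\CZ_{\mathcal I}(w):=V(v)^2\exp\Big(\pi ik\sum_iL_i\left((w_i+\mu_i)^2+2w_iH_i\right)+\sum_{i<j}f_{ij}(v_i-v_j)\Big),
\end{gather*}
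with all indices in $\mathcal I$. By \eqref{local},
\begin{equation}\label{model}
e^{m\Lambda_0-m^2F}\phi\Big(T\sum_iw_i\Big)\prod_{i<j}W(u_i-u_j)=\Omega\,\varepsilon(p)\int e^{-\pi ik\mu^2\sum_iL_i^{-1}}\CZ_{\mathcal I}(w)\,d\mathfrak n(\mu),
\end{equation}
where
\[
\Omega:=\exp\Big(\sum_{a,b}n_an_b\Lambda_{a-b}-m^2F\Big),\qquad\varepsilon(p):=\prod_{i<j}(-1)^{\kappa_{ij}(p_i-p_j)}e^{-\frac{\pi i}k\kappa_{ij}(p_i-p_j)^2}.
\]
We have $|\Omega|\le1$ by \eqref{FL}, using for $\nu=2$ that $\Re(\Lambda_1-\Lambda_0)=\alpha(\frac1{12}+o(1))>0$. The exponential in the integral in \eqref{model} also has modulus at most $1$. Since $\mu w_i\in\R$ for $w_i\in\CL$, we have the trivial bound
\begin{equation}\label{trivial}
\left|e^{-\pi ik\mu^2\sum_iL_i^{-1}}\CZ_{\mathcal I}(w)\right|\le\exp\Big(CN^2-cN\sum_i|w_i|^2\Big)\qquad\left(w\in\CL^{\mathcal I}\right).
\end{equation}
For $\mathcal I'\subset\mathcal I$, we define $\CZ_{\mathcal I'}$, $H_i$, and $V$ by restricting all indices to $\mathcal I'$, keeping $L_i$ and $\mu_i$ unchanged.

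\section{The main term}\label{S4}

Our first goal is to replace $e^{CN^2}$ in \eqref{trivial} by $(CN)^N$ on a suitable contour. For $\xi\in\C^n$, define the {\it discrepancy}
\[
\CD(\xi):=\sup_{j\in\N}e^{-j}\Big|\sum_ie(j\Re(\xi_i))\Big|+\sum_i\min\{|\Im(\xi_i)|,1\}.
\]

\begin{lemma}\label{LVan}
For $1\le n\le N$ and $\xi\in\C^n$, we have
\[
\prod_{i<j}|2\sin(\pi(\xi_i-\xi_j))|^2\le(4N)^n\exp\Big(10N\sum_i|\Im(\xi_i)|-\tfrac12\CD(\xi)^2\Big).
\]
\end{lemma}

\begin{proof}
Let $X(\xi)$ be the logarithm of the left-hand side, $p_j(\xi):=\sum_ie(j\Re(\xi_i))$, and $y:=\sum_i|\Im(\xi_i)|$. With $\rho:=\frac n{n+1}$, we have $\rho|1-z|^2\le|1-\rho z|^2$ for $|z|=1$. For real $\xi$ and each $j\in\N$, this gives
\[
X(\xi)\le n\log(n+1)+\frac n2-\sum_{\ell\ge1}\frac{\rho^\ell}\ell|p_\ell(\xi)|^2\le n\log(4N)-e^{-2j}|p_j(\xi)|^2.
\]
In general, $X(\xi)\mp2\pi(n-1)\Im(\xi_i)$ is subharmonic in $e(\pm\xi_i)$. Hence
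\[
X(\xi)\le2\pi ny+\mathbb E(X(\xi')),
\]
where the $\xi'_i\in\R/\Z$ are independent and distributed according to Poisson kernels, so that $\mathbb E(e(j\xi_i'))=e(j\Re(\xi_i))e^{-2\pi j|\Im(\xi_i)|}$. Now
\[
\mathbb E\left(|p_j(\xi')|^2\right)\ge|\mathbb E(p_j(\xi'))|^2\ge|p_j(\xi)|^2-4\pi jny.
\]
We conclude by using $4\pi je^{-2j}\le2$ and $\frac12\CD(\xi)^2\le\sup_je^{-2j}|p_j(\xi)|^2+ny$.
\end{proof}

\begin{lemma}\label{Lpoint}
Let $\mathcal I'\subset\mathcal I$, $|\mu_i|\le\frac R4$, and $|\Im(w_i)|\le2R$. With $\omega_i:=w_i+\mu_i+H_i$, we have
\[
|\CZ_{\mathcal I'}(w)|\le(CN)^N\exp\Big(\sum_i\big(10N|\Im(\omega_i)|-2\pi kL_i\Re(\omega_i)\Im(\omega_i)\big)\Big).
\]
\end{lemma}

\begin{proof}
Completing the square, we obtain
\begin{equation}\label{square}
\CZ_{\mathcal I'}(w)=e^{\pi ik\sum_iL_i\omega_i^2}\,V(v)^2\exp\Big(\sum_{i<j}f_{ij}(v_i-v_j)-\pi ik\sum_iL_i\left(H_i^2+2\mu_iH_i\right)\Big).
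\end{equation}
Put $\widetilde v_i:=v_i+\mu_i$ and $\xi_i:=\widetilde v_i+H_i$. As $\mu_i$ depends only on the cluster, $V(v)=V(\widetilde v)$. Let $D$ be the sum of the discrepancies of the clusters of $\widetilde v$. If $\varphi$ is $1$-periodic, holomorphic, and bounded by $1$ for $|\Im(y)|\le3R$, then its Fourier expansion gives
\begin{equation}\label{disc}
\sum_{a_i=a}\left(\varphi(\widetilde v_i)-\int_0^1\varphi(y)\,dy\right)=O(D).
\end{equation}
Recall that $f_a$ and $g_a$ have mean zero. One application of \eqref{disc} shows that $H_i=\mathcal H_{a_i}(\widetilde v_i)$, where $\mathcal H_a$ is periodic, holomorphic, of mean zero, and $O(\frac{\epsilon D}N)$ for $|\Im(y)|\le4R$. A second application shows that the sums of $f_{ij}(v_i-v_j)$ and of $g_{ij}(v_i-v_j)$, with $i$ and $j$ each running through a cluster, are $O(\epsilon D^2)$. Hence the last exponent in \eqref{square} is $O(\epsilon(D^2+N))$.

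For $i,j$ in cluster $a$, we have
\[
\frac{\sin(\pi(\xi_i-\xi_j))}{\sin(\pi(\widetilde v_i-\widetilde v_j))}=\exp\left(Q(\widetilde v_i,\widetilde v_j)+O\left(\frac{\epsilon D^2}{N^2}\right)\right),\qquad Q(y,y'):=\frac{\pi(\mathcal H_a(y)-\mathcal H_a(y'))}{\tan(\pi(y-y'))}.
\]
The function $Q$ is holomorphic, periodic, and $O(\frac{\epsilon D}N)$ for $|\Im(y)|,|\Im(y')|\le3R$. Its integral over $[0,1]^2$ vanishes, as one sees by averaging over simultaneous translations of $y$ and $y'$. Applying \eqref{disc} in each variable thus yields
\[
V(v)=V(\xi)e^{O(\epsilon(D^2+N))}.
\]

Finally, $\Im(\xi_i)=\Im(\omega_i)$, and the discrepancies of the clusters of $\xi$ sum to $D+O(\epsilon D)$. Lemma \ref{LVan} therefore supplies a factor $e^{-D^2/5}$, which absorbs $e^{O(\epsilon D^2)}$.
\end{proof}

Let $\rho$ be the odd function which equals $0$ on $[0,20]$, $2\lambda(t-20)$ on $[20,40]$, $\lambda t$ on $[40,R']$, and $\lambda R'$ on $[R',\infty)$. Let $\mathcal C$ be the infinite curve $\zeta(t):=t+i\rho(t)$. The absolute row sums of $(\frac{\partial H_i}{\partial w_j})$ are $O(\epsilon)$. By the contraction principle, $w$ is thus a holomorphic function of $\omega$ for $|\Im(\omega_i)|<\frac32R$, provided that $|\mu_i|\le\frac R4$. For $M=0$, we may therefore define
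\[
\CZ^*:=\int_{\omega\in\mathcal C^N}\CZ_{\mathcal I}(w)\,dw.
\]

\begin{lemma}\label{Lcontour}\leavevmode
\begin{enumerate}
\item For each $A>0$ there exist $B,c,C>0$ with the following property. Suppose that $|\mu|\le AN$ and $0\le y\le cN$. Let $\Phi$ be holomorphic near $(\CL\cup\{|w|\le B\})^{\mathcal I'}$ and bounded by $\exp(y\sum_i|w_i|^2)$ on this set. Then
\[
\left|\int_{\CL^{\mathcal I'}}\CZ_{\mathcal I'}(w)\Phi(w)\,dw\right|\le(CN)^Ne^{CyN}.
\]
\item There exists $c_1>0$ such that, for $M=0$ and $|\mu|\le c_1RN$,
\[
\int_{\CL^N}\CZ_{\mathcal I}(w)\,dw=\CZ^*+O\left(N^Ne^{-cN|T|^{-2}}\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_1\ge40$ be a large constant, and suppose that $C_1(1+\max_i|\mu_i|)\le t_0\le R'-1$. Let $\chi$ be the piecewise linear function which is $1$ for $|t|\le t_0$ and $0$ for $|t|\ge t_0+1$. For $0\le s\le1$ and $|t_i|\le R'$, the equations
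\[
w_i+s\chi(t_i)(\mu_i+H_i)=(1-s)(1+i\lambda)t_i+s\zeta(t_i)
\]
have a unique solution with $|\Im(w_i)|\le2R$, and it is Lipschitz in $(s,t)$. If $|t_i|\ge t_0+1$, then $w_i=(1+i\lambda)t_i$, and otherwise $w_i=O(t_0)$. In particular, each boundary face stays in a hyperplane on which one $w_i$ is constant. By Stokes' theorem, we may replace the contour $s=0$ by the contour $s=1$.

There the Jacobian of $t\mapsto w$ is at most $C^N$ in modulus, and
\[
\omega_i=\zeta(t_i)+(1-\chi(t_i))(\mu_i+H_i).
\]
Since $L_i\ge\frac N4$ and $t\rho(t)\ge20|\rho(t)|$, we have $10N|\rho(t)|-2\pi kL_it\rho(t)\le-Nt\rho(t)$. If $\chi(t_i)\ne1$, then the additional term in $\omega_i$ changes the exponent in Lemma \ref{Lpoint} by $O(N(1+|\mu_i|)|t_i|)$. For large $C_1$, this is at most $\frac N2\lambda t_i^2=\frac N2t_i\rho(t_i)$. Thus
\begin{equation}\label{density}
|\CZ_{\mathcal I'}(w)\,dw|\le(CN)^N\exp\Big(-\frac N2\sum_it_i\rho(t_i)\Big)dt.
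\end{equation}

For (1), we take $t_0$ constant and use that $|w_i|^2\le C+Ct_i\rho(t_i)$. For (2), we take $t_0=R'-1$. The contour of $\CZ^*$ corresponds to $\chi=1$ and $t\in\R^N$, so it also satisfies \eqref{density}. The two contours agree where all $|t_i|\le t_0$, and the remaining parts contribute at most $(CN)^Ne^{-cNR^2}$.
\end{proof}

We now evaluate $\CJ_0$. Let $\mathfrak c_1:=-e^{-\frac{\pi ik}{12}}$ and $\mathfrak c_2:=-\frac18(1+i^k)e^{-\frac{\pi ik}6}$. We write $\delta_{\nu\mid N}:=1$ if $\nu\mid N$ and $\delta_{\nu\mid N}:=0$ otherwise.

\begin{proposition}\label{Pmain}
We have
\[
\frac{K_1^N\CJ_0}{N!\,\nu k\gamma}=\delta_{\nu\mid N}\,\mathfrak c_\nu\frac NT\mathcal E\left(1+O\left(e^{-\frac{cN}{|T|}}\right)\right)+O\left(e^{-cN|T|^{-2}}\right).
\]
\end{proposition}

\begin{proof}
Here $\sum_i\psi'(u_i)=N$, and we insert \eqref{model}. There are at most $(\nu k)^N$ choices of sites. By \eqref{trivial}, we may discard $|\mu|>c_1RN$, and by Lemma \ref{Lcontour} (2) we may then replace the integral over $w$ by $\CZ^*$. We fix $\mu$ and the $a_i$ and compute $\sum_p\varepsilon(p)\CZ^*$.

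Let $\xi_i=\omega_i-\frac{p_i}k=v_i+\mu_i+H_i$. By \eqref{square}, we have $\CZ_{\mathcal I}\,dw=e^{\pi ik\sum_iL_i\omega_i^2}\Psi(\xi)\,d\omega$, where
\[
\Psi(\xi):=\frac{V(v)^2}{\det\left(\frac{\partial\xi_i}{\partial v_j}\right)}\exp\Big(\sum_{i<j}f_{ij}(v_i-v_j)-\pi ik\sum_iL_i\left(H_i^2+2\mu_iH_i\right)\Big).
\]
This function is independent of $p$, has period $1$ in each variable, and is symmetric within each cluster. It vanishes if $a_i=a_j$ and $\xi_i\equiv\xi_j\pmod1$ for some $i\ne j$, since then $v_i\equiv v_j\pmod 1$.

For $d\in\N$ and $\varphi$ holomorphic and $1$-periodic in a strip containing $\mathcal C$, we have
\[
\int_{\mathcal C}e^{\pi id\omega^2}\varphi(\omega)\,d\omega=\frac1d\sum_{\omega\in\left(\frac12+\frac1d\Z\right)/\Z}e^{\pi id\omega^2}\varphi(\omega).
\]
Indeed, for $\varphi(\omega)=e(\ell\omega)$ both sides equal $d^{-\frac12}e^{\frac{\pi i}4-\frac{\pi i\ell^2}d}$, by the classical evaluation
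\begin{equation}\label{Gauss}
\sum_{j\ (\mathrm{mod}\ d)}e^{\frac{\pi i}d\left(j+\frac d2\right)^2}=e^{\frac{\pi i}4}\sqrt d.
\end{equation}
We use this with $d=kL_i$ and write $\xi_i=\frac12+\frac{j_i}{kL_i}$. If $P_a$ is the sum of the $p_i$ in cluster $a$, then
\begin{equation}\label{finite}
\sum_p\varepsilon(p)\CZ^*=\frac1{\prod_ikL_i}\sum_\xi e^{\pi ik\sum_iL_i\xi_i^2}\,\Psi(\xi)\sum_pe\Big(\frac1k\sum_ip_ij_i\Big)(-1)^{\sum_aP_a}e^{\frac{\pi i}k\kappa[P]}.
\end{equation}
As $\kappa_0$ is odd, the product of the last two factors depends only on the $P_a$ modulo $k$. The inner sum therefore vanishes unless the $j_i$ in each cluster $a$ lie in a single class $\ell_a$ modulo $k$. This leaves $L_i$ possible values of $\xi_i$ modulo $1$, and these must be distinct within the cluster. Hence \eqref{finite} vanishes unless $n_{a_i}\le L_i$ for all $i$. For $\nu=2$, this means $n_0\le n_1\le n_0$, which proves the claim for odd $N$.

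From now on $n_a=L_i=n:=\frac N\nu$. Up to order, the $\xi_i$ in cluster $a$ are $\frac12+\frac{\ell_a}{kn}+\frac jn$ with $0\le j<n$. Consequently
\[
e^{\pi ikn\sum_i\xi_i^2}=e^{\frac{\pi ik\nu}{12}\left(n^2-1\right)}\prod_ae^{\frac{\pi i}k\left(\ell_a+\frac k2\right)^2}.
\]
If each cluster of $v$ is equally spaced, then $H_i$ is constant on clusters. The iteration $v\mapsto(\xi_i-\mu_i-H_i)_i$ thus preserves equal spacing, so the $v$ belonging to our $\xi$ is equally spaced as well. In the sums of $f_{ij}$, $g_{ij}$, and $g_{ij}'$ over a cluster, only non-zero frequencies divisible by $n$ remain. These sums are therefore $O(e^{-cN/|T|})$. A discrete Fourier transform in each cluster splits $(\frac{\partial\xi_i}{\partial v_j})$ into $\nu\times\nu$ blocks
\[
\left(\delta_{a,b}-d_{a-b}(j)\right)_{a,b}+O\left(e^{-\frac{cN}{|T|}}\right)\qquad\left(-\tfrac n2<j\le\tfrac n2\right).
\]
Since $d_a(0)=0$ and $d_a(-j)=d_a(j)$, \eqref{det} gives, uniformly in $\mu$ and the $\ell_a$,
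\[
\Psi(\xi)=\Psi_0\left(1+O\left(e^{-\frac{cN}{|T|}}\right)\right),\qquad\Psi_0:=(-1)^{\frac{\nu n(n-1)}2}n^Ne^{-\frac N2f_0(0)}\mathcal E.
\]

Each class of $P$ modulo $k$ arises from $k^{N-\nu}$ choices of $p$. Summing over the $\ell_a$ with \eqref{Gauss}, we see that \eqref{finite} equals
\[
\frac{n!^\nu}{n^N}k^{-\frac\nu2}e^{\frac{\pi i\nu}4+\frac{\pi ik\nu}{12}\left(n^2-1\right)}\,\mathcal G\,\Psi_0\left(1+O\left(e^{-\frac{cN}{|T|}}\right)\right),\qquad\mathcal G:=\sum_{P\in(\Z/k\Z)^\nu}e^{\frac{\pi i}k\left(\kappa[P]-\sum_aP_a^2\right)}.
\]
For $\nu=1$, we have $\mathcal G=k$. For $\nu=2$, as $k$ is odd,
\[
\mathcal G=k\sum_{j\ (\mathrm{mod}\ k)}e\left(-\frac{j^2}k\right)=k^{\frac32}e^{-\frac{\pi i}4}\frac{1+i^k}{\sqrt2}.
\]

It remains to collect the other factors. The $a_i$ can be chosen in $\frac{N!}{n!^\nu}$ ways, and passing from $u$ to $w$ gives $(-T)^N$. By \eqref{FL}, we have $\Omega=i^{\nu n^2}e^{-\frac{\pi ik\nu n^2}{12}}$. Moreover, $\int e^{-\pi ik\nu\mu^2}d\mathfrak n(\mu)=\frac1\nu$, to which $|\mu|>c_1RN$ contributes negligibly. Since $(-i)^N(-1)^{\frac{\nu n(n-1)}2}i^{\nu n^2}=1$, the product of all factors is
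\[
\frac{N\mathcal E\mathcal G}{\nu^2k^{1+\frac\nu2}\gamma}e^{\frac{\pi i\nu}4-\frac{\pi ik\nu}{12}}=\mathfrak c_\nu\frac NT\mathcal E.\qedhere
\]
\end{proof}

\section{The terms $M\ge1$}\label{S5}

Outliers create poles which obstruct the deformation in Lemma \ref{Lcontour}. We remove these poles at the cost of leaving $O(M)$ variables on $\CL$.

\begin{lemma}\label{Lout}
If $\delta$ is sufficiently small, then for $1\le M\le\delta N$ we have
\[
\CJ_M=O\left(|T|^NN^Ne^{-cMN|T|^{-2}}\right).
\]
\end{lemma}

\begin{proof}
The constants below do not depend on $\delta$, and factors $e^{CMN}$ and $|T|^{-CM}$ are harmless. We may thus fix the indices $o$ of the outliers, their values $u_o$, and the sites of all other variables. Put $S:=\sum_o\psi(u_o)$. The integrand of $\CJ_M$ is the product of \eqref{model}, of a factor $O(Ne^{C\alpha M^2})$ which is independent of $w$, and of $\prod_{i\in\mathcal I}\Phi_i(w_i)$, where
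\[
\Phi_i(w):=e\left(\frac{kSw}{\nu T}\right)\prod_oe^{-2F}W\left(\tfrac{a_i}2+\tfrac{p_ih}k+Tw-u_o\right).
\]
Choose $A$ so large that the total variation of $\mathfrak n$ on $|\mu|>AN$ is at most $e^{-CN^2}$, with $C$ as in \eqref{trivial}. Take $B$ from Lemma \ref{Lcontour} (1).

We apply Lemma \ref{Lcrude} to every pair of a site and an outlier. This gives a monic polynomial $\Pi$ of degree $d\le CM$, with bounded roots, such that $\Pi(e(v_i))\Phi_i(w_i)$ is holomorphic near $\CL\cup\{|w_i|\le B\}$ for every $i$. As $U$ is Lipschitz, this product is bounded on that set by
\begin{equation}\label{ext}
\exp\Big(\alpha\sum_o\left(U\left(\tfrac{a_i}2-ku_o\right)+o(1)\right)+\frac{CM|w_i|}{|T|}\Big).
\end{equation}
The same bound holds for $\Phi_i$ itself on $\CL$. By Lemma \ref{Lenergy} and admissibility,
\[
\sum_{i\in\mathcal I}U\left(\tfrac{a_i}2-ku_o\right)\le(C\delta-c)N
\]
for each $o$. Also $M^2\le\delta MN$, and $\frac{|w|}{|T|}\le\frac y{|T|^2}+\frac{|w|^2}{y}$ for every $y>0$. For small $\delta$, the product of $Ne^{C\alpha M^2}$ and all bounds \eqref{ext} is therefore at most
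\begin{equation}\label{gain}
\exp\Big(-\frac{cMN}{|T|^2}+CM\sum_{i\in\mathcal I}|w_i|^2\Big).
\end{equation}
Together with \eqref{trivial}, this settles the range $|\mu|>AN$.

Now let $|\mu|\le AN$ and $X_i:=e(v_i)$. For small $\delta$, each cluster has more than $d$ elements. In its Vandermonde determinant, we replace the monomials by $1,\dots,X^{d-1},\Pi(X),X\Pi(X),\dots$ and expand along the first $d$ columns. This gives
\[
1=\sum_{|\mathcal S|=d}\pm\prod_{i\notin\mathcal S}\frac{\Pi(X_i)}{\prod_{j\in\mathcal S}(X_i-X_j)},
\]
with all indices in that cluster. We insert this identity for each cluster and obtain at most $2^N$ terms. Fix one of them, let $\mathcal S$ be the union of the selected sets, and put $\mathcal I':=\mathcal I\setminus\mathcal S$.

The denominators $X_i-X_j$ cancel against $V^2$. Hence the quotient $\CZ_{\mathcal I}/\CZ_{\mathcal I'}$, divided by these denominators, is holomorphic. It consists of one Gaussian for each $j\in\mathcal S$ and one factor $O(e^{C(|w_i|+|w_j|)})$ for each pair which meets $\mathcal S$. If $w_j\in\CL$ for all $j\in\mathcal S$, then it is bounded by
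\[
\exp\Big(CMN+CM\sum_{i\in\mathcal I'}|w_i|^2-cN\sum_{j\in\mathcal S}|w_j|^2\Big).
\]
Every variable in $\mathcal I'$ now carries a factor $\Pi(X_i)$. In view of \eqref{gain}, we may apply Lemma \ref{Lcontour} (1) to these variables with $y=CM$, provided that $\delta$ is small. Integrating trivially over the $w_j$ with $j\in\mathcal S$ and over $\mu$, we obtain the bound $(CN)^Ne^{CMN-cMN|T|^{-2}}$. Passing from $u$ to $w$ contributes $|T|^{N-M}$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{T1}, Theorem \ref{T2}, and Theorem \ref{T3}}\label{S6}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Fix $\delta$ as in Lemma \ref{Lout}, and insert Lemma \ref{Lsplit} into \eqref{norm}. Note that $|K_1|\le\frac2{|T|}$, $|\gamma|\asymp|T|$, and $N^N\le e^NN!$. By Lemma \ref{Lout},
\[
e^{-N^2F}I_N(x)=\frac{K_1^N\CJ_0}{N!\,\nu k\gamma}+O\left(e^{-cN|T|^{-2}}\right).
\]
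Since $\mathcal E=1+O(\epsilon)$, both theorems follow from Proposition \ref{Pmain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $\mathcal U$ is a small disc centered on the unit circle, so that $\tau$ is a holomorphic function of $x\in\mathcal U$. The roots of unity in Theorem \ref{T1} are dense in the circle, as one sees by taking $k$ to be a power of $3$. Choose two of them in $\mathcal U$, and let $F^{(1)}$ and $F^{(2)}$ be the corresponding functions $F_1$. Let $\mathcal V$ be a connected open set which meets the interiors of both sectors and has compact closure in $\{x\in\mathcal U:|x|<1\}$.

The functions $N^{-2}\log|I_N|$ are subharmonic. They are uniformly bounded above on $\mathcal V$, because $|\operatorname{tr}X^\ell|\le N$. By Theorem \ref{T1}, they converge to $\Re(F^{(1)})$ and $\Re(F^{(2)})$ on the respective sectors.

Suppose that $I_N$ has $o(N^2)$ zeros in $\mathcal V$ along a sequence of $N\to\infty$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}, a subsequence of $N^{-2}\log|I_N|$ converges in $L^1_{\mathrm{loc}}(\mathcal V)$. The Laplacians tend to zero, so the limit is harmonic. The identity theorem then gives $\Re(F^{(1)})=\Re(F^{(2)})$ on the whole upper half-plane. This is impossible, since near the first cusp $\Re(F^{(1)})$ is unbounded whereas $\Re(F^{(2)})$ is bounded.
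\end{proof}

\end{document}
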